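\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}\newtheorem{definition}{Definition}
\theoremstyle{remark}\newtheorem{remark}{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\GG}{\mathcal G}
\newcommand{\ve}{\varepsilon}
\newcommand{\dto}{\overset{d}{\rightarrow}}

\begin{document}
\title{\textbf{The limit distributions of the number of cutpoints and of points with given local time of a spatially inhomogeneous random walk}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a transient, uniformly elliptic random walk with bounded jumps on the half line, in an arbitrary environment. Let $N_n$ be the number of its cutpoints, weak cutpoints, or points with a given local time or upcrossing time in $[1,n]$. We prove that the possible limit distributions of $N_n/b_n$, $b_n\to\infty$, are exactly Thorin's generalized gamma convolutions. If the drift is nonnegative and the jump law has a centered limit, we show that a nondegenerate limit exists if and only if the probability of returning from $n$ to $0$ is $n^{-\gamma+o(1)}$ for some $0<\gamma<\infty$. The limit is then the Gamma law of shape $\gamma$. In particular, this gives the limit distribution of the number of points with local time $a$, which H.-M. Wang and L. Wang left open. Both theorems follow from a formula for the Laplace transform of $N_n$ that is uniform in $n$ and in the environment.
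\end{abstract}

\section{Introduction}

This paper determines the limit distributions of the number of cutpoints, and of other rarely visited points, of a transient random walk on $\mathbb Z_+=\{0,1,2,\dots\}$. Let $X=\{X_k\}_{k\ge0}$ be a Markov chain on $\mathbb Z_+$ with $X_0=0$ and transition probabilities $p(x,y)$. We assume throughout that $X$ is transient and that, for some integer $L\ge1$ and some $\kappa>0$,
\begin{equation}\tag{E}
p(x,y)=0\ \text{ if }|x-y|>L,\qquad p(x,x+1)\wedge p(x+1,x)\ge\kappa\ \text{ for all }x\ge0 .
\end{equation}
The chain need not be reversible, and $p(x,\cdot)$ may vary arbitrarily with $x$. In some statements we also assume that the jump law has a centered limit:
\begin{equation}\tag{H}
\lim_{x\to\infty}p(x,x+j)=\mu(j)\ \text{ for all }j\in\mathbb Z,\qquad \sum_j j\mu(j)=0 .
\end{equation}
The drift $\mu_1(x)=\sum_j jp(x,x+j)$ is then asymptotically zero, as in Lamperti's problem \cite{lam}.

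\begin{definition}
The local time and the upcrossing time at $x$ are $\xi(x)=\#\{k:X_k=x\}$ and $\xi(x,\uparrow)=\#\{k:X_k\le x<X_{k+1}\}$. The site $x$ is a cutpoint if for some $k$ we have $X_k=x$, $X_i\le x$ for $i<k$, and $X_i>x$ for $i>k$. It is a weak cutpoint if this holds with $X_i\ge x$ in place of $X_i>x$. We put $\mathcal C(A,B)=\{x:\xi(x)\in A,\ \xi(x,\uparrow)\in B\}$.
\end{definition}

James, Lyons and Peres \cite{jlp} discovered that a transient nearest-neighbor walk may have only finitely many cutpoints. Cs\'aki, F\"oldes and R\'ev\'esz \cite{cfr} gave a series criterion for this under regularity conditions, and Wang and Wang \cite{ww} extended it to weak cutpoints and to points with given local and upcrossing times. Finiteness criteria for walks with larger jumps are due to Lo, Menshikov and Wade \cite{lmw} and Wang and Tang \cite{wt}. General state spaces are treated in \cite{bgs,hh,jp}.

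When there are infinitely many such points, the next question is how many of them lie in $[1,n]$. The two results closest to ours are the following. We write $\Gamma_\gamma$ for a random variable with density $s^{\gamma-1}e^{-s}/\Gamma(\gamma)$, $s>0$.

\medskip
\noindent\textbf{Theorem A} (Wang and Wang \cite{ww}). \emph{Consider the nearest-neighbor walk with $p(1,2)=\frac34$ and $p(x,x+1)=\frac12+\frac1{2x}$ for $x\ge2$. Count the sites of $[1,n]$ with $(\xi(x),\xi(x,\uparrow))=(a,b)$, or those with $\xi(x,\uparrow)=b$, or the weak cutpoints. Each count, divided by a suitable multiple of $\log n$, converges in distribution to $\Gamma_1$.}

\medskip
\noindent\textbf{Theorem B} (Wang and Zhang \cite{wz}). \emph{Let $\eta_j$ be Bernoulli variables such that $\PP(\eta_j=1\mid\eta_{j_1}=\dots=\eta_{j_k}=1)=\PP(\eta_j=1\mid\eta_{j_k}=1)$ for $j_1<\dots<j_k<j$. Suppose that $\PP(\eta_i=1)\sim1/(\beta i)$ and $\PP(\eta_j=1\mid\eta_i=1)\sim j^{\gamma-1}/(\beta(j^\gamma-i^\gamma))$ as $i,j-i\to\infty$, where $\beta,\gamma>0$. Then $\beta\gamma\sum_{j\le n}\eta_j/\log n\dto\Gamma_\gamma$.}

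\medskip
Both are proved by the moment method, and both need exact power asymptotics and a Markov property of the counted events. The events $\{\xi(x)=a\}$, $a>1$, lack this property, and the limit law of their number is left open in \cite{ww} even for the walk of Theorem A. We answer three questions.
\begin{enumerate}
\item Which limit distributions can occur when the environment is arbitrary?
\item For walks with nonnegative drift, the setting of \cite{cfr}, exactly when is there a limit distribution?
\item What happens without the Markov property, in particular for the points with local time $a$?
\end{enumerate}
The next definition lets us treat all the counts together.

\begin{definition}\label{pat}
For $x\ge1$, the \emph{word} $W_x$ is the chronological list of the \emph{letters} $(X_k-x,X_{k+1}-x)$, over all $k$ with $X_k\wedge X_{k+1}\le x\le X_k\vee X_{k+1}$. For a word $w$, let $J(w)$ be the number of times the letter $(1,0)$ is immediately followed by $(0,-1)$. A word is \emph{simple} if it lists the steps of a path in $\{-1,0,1\}$ from $-1$ to $1$ with increments $\pm1$.

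A \emph{pattern} is a function $g$ from words to $[0,1]$ that is positive on at least one simple word and vanishes on $\{J>a_g\}$ for some integer $a_g$. For a pattern $g$ we set
\[
N_n=N_n(g)=\sum_{x=1}^ng(W_x),\qquad m_x=\EE g(W_x).
\]
\end{definition}

We have $J(W_x)\le\xi(x)\wedge\xi(x,\uparrow)$, and $J(W_x)=0$ at a weak cutpoint. So $N_n$ can be the number of cutpoints or of weak cutpoints in $[1,n]$. It can also be $|\mathcal C(A,B)\cap[1,n]|$, provided that $A$ or $B$ is finite and that $a\ge b\ge1$ for some $a\in A$, $b\in B$.

Let $h(x)$ be the probability that the walk started from $x$ ever visits $0$. We begin with the expectations.

\begin{proposition}\label{exp}
Assume {\rm(H)}. For each pattern $g$ there is $c_g\in(0,\infty)$, depending only on $g$ and $\mu$, such that $\EE N_n\sim c_g\log(1/h(n))$. If $\mu(\pm1)=1/2$, then $c_g=\sum_wg(w)2^{-\xi(w)}$, where $w$ runs over the simple words and $\xi(w)$ is the number of visits of $w$ to $0$.
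\end{proposition}

A random variable $\zeta\in[0,\infty)$ is a \emph{generalized gamma convolution} if
\begin{equation}\label{ggc}
-\log\EE e^{-\theta\zeta}=\int_{[0,\infty)}\frac{\log(1+\theta w)}{w}\,\rho(dw),\qquad\theta>0,
\end{equation}
for some measure $\rho$, the integrand being $\theta$ at $w=0$. These laws were introduced by Thorin. They are the weak limits of sums of independent Gamma variables with arbitrary shapes and scales; see \cite{bon}. Our main theorem answers the first question.

\begin{theorem}\label{main}
{\rm(i)} Let $X$ be any transient walk satisfying {\rm(E)} and let $g$ be any pattern. If $b_n\to\infty$ and $N_n/b_n\dto\zeta$, then $\zeta$ is a generalized gamma convolution.

{\rm(ii)} Conversely, for each generalized gamma convolution $\zeta$ there are a transient nearest-neighbor walk with $p(x,x\pm1)\to1/2$ and a sequence $b_n\to\infty$ such that $N_n(g)/(c_gb_n)\dto\zeta$ for every pattern $g$.
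\end{theorem}

\begin{remark}
The lognormal, Pareto and positive stable laws are generalized gamma convolutions \cite{bon}, so each of them is the limit law of the number of cutpoints of some walk. Every limit is infinitely divisible, so the uniform and half-normal laws never occur. As in Theorems A and B, we consider only scalings without centering.
\end{remark}

A sign condition on the drift removes all of these laws except the Gamma laws and the constants. This answers the second question.

\begin{theorem}\label{gam}
Assume {\rm(H)} and $\mu_1(x)\ge0$ for all large $x$. Let $g$ be a pattern. There is a sequence $b_n\to\infty$ for which $N_n/b_n$ converges in distribution to a limit that is not identically $0$ if and only if
\[
\gamma=\lim_{n\to\infty}\frac{\log(1/h(n))}{\log n}\quad\text{exists in }(0,\infty].
\]
If $\gamma<\infty$, then $N_n/(c_g\log n)\dto\Gamma_\gamma$. If $\gamma=\infty$, then $N_n/\EE N_n\to1$ in probability.
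\end{theorem}

By Proposition \ref{exp}, a nondegenerate limit therefore exists precisely when $\EE N_n/\log n$ has a finite positive limit. For Lamperti's walks we obtain the following.

\begin{corollary}\label{lam}
Assume {\rm(H)}, put $\mu_2=\sum_jj^2\mu(j)$, and suppose that $2x\mu_1(x)/\mu_2\to1+\gamma$ with $0<\gamma<\infty$. Then for any patterns $g_1,\dots,g_k$,
\[
\frac1{\log n}\big(N_n(g_1),\dots,N_n(g_k)\big)\dto(c_{g_1},\dots,c_{g_k})\,\Gamma_\gamma .
\]
\end{corollary}

\begin{remark}
The walk of Theorem A has $\gamma=1$. There are $\binom{a-1}{b-1}$ simple words with local time $a$ and upcrossing time $b$. Hence, for $A,B$ as above,
\[
\frac{|\mathcal C(A,B)\cap[1,n]|}{\log n}\dto\Gamma_1\sum_{\substack{a\in A,\ b\in B\\ a\ge b\ge1}}\binom{a-1}{b-1}2^{-a},
\qquad
\frac{\#\{x\le n:\xi(x)=a\}}{\log n}\dto\frac{\Gamma_1}2 .
\]
This settles the problem left open in \cite{ww}.

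The nearest-neighbor walks with $\mu_1(x)=\frac1{2x}(1+(\log\log x)^{-\beta})$ are the main examples of \cite{cfr,ww}. For them, \cite[Lemma 1]{ww} gives $\log(1/h(n))\sim\log n/(\log\log n)^\beta$. So a weak law of large numbers holds for $\beta<0$, and the limit is exponential for $\beta=0$. For $0<\beta\le1$ there are infinitely many cutpoints, but no scaling gives a nonzero limit.
\end{remark}

Both theorems rest on a formula for the Laplace transform of $N_n$. Since $h$ need not be monotone, we smooth it. Put
\[
\bar h(x)=\max_{x\le z<x+L}h(z),\qquad t_x=-\frac1L\sum_{j=0}^{L-1}\log\bar h(x+j),\qquad\delta_x=t_{x+1}-t_x .
\]
For $L=1$ this is just $t_x=-\log h(x)$. Lemma \ref{scale} shows that $t_x$ increases strictly to infinity. For $x<y$ let $K(x,y)=1/(e^{t_y-t_x}-1)$, and define a capacity $Q_n(\lambda)$ by
\[
\frac1{Q_n(\lambda)}=\inf\Big\{\sum_{x=1}^n\frac{\nu_x^2}{\lambda m_x}+\sum_{1\le x<y\le n}K(x,y)\nu_x\nu_y\ :\ \nu\in\mathbb R^n,\ \sum_{x=1}^n\nu_x=1\Big\}.
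\]

\begin{theorem}\label{lap}
There are $\lambda_0>0$ and $C<\infty$, depending only on $L$, $\kappa$ and $g$, such that for all $n\ge1$ and $0<\lambda\le\lambda_0$ we have $0<Q_n(\lambda)<\infty$ and
\[
\big|\log\EE e^{-\lambda N_n}+Q_n(\lambda)\big|\le C\lambda\,Q_n(\lambda).
\]
\end{theorem}

With $\lambda$ fixed, this also gives a finiteness criterion for walks with bounded jumps.

\begin{corollary}\label{fin}
Fix a sufficiently small $\lambda>0$. Then $N_\infty=\infty$ almost surely if $Q_n(\lambda)\to\infty$, and $N_\infty<\infty$ almost surely otherwise. Which case occurs does not depend on the pattern.
\end{corollary}

The limits in Theorem \ref{main} may have no moments, so the moment method is not available. Instead we derive an approximate Volterra equation with the triangular kernel $K(x,y)1_{\{x<y\}}$, which behaves like $1/(t_y-t_x)$ near the diagonal. By Hilbert's inequality, in the weighted form of Montgomery and Vaughan \cite{mv}, its antisymmetric part is a bounded operator, and is therefore negligible as $\lambda\to0$. What remains is self-adjoint. The spectral theorem then produces Stieltjes functions, which characterize Thorin's class. Return probabilities were used as a scale for cutpoints in \cite{bgs,hh}.

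\medskip
\noindent\textbf{Outline of the paper.} Section \ref{aux} contains estimates of exit probabilities and of some kernels. Section \ref{abs} proves an exponential formula for a general adapted sequence. In Section \ref{dep} we check its hypotheses by cutting the path into loops and an escape, and deduce Theorem \ref{lap}. Proposition \ref{exp}, Theorem \ref{main} and Theorem \ref{gam} are proved in Sections \ref{sexp}, \ref{smain} and \ref{sgam}.

\medskip
\noindent\emph{Notations:} A pattern $g$ is fixed. $\PP_z$ is the law of the walk started from $z$, and $\PP=\PP_0$. Intervals of sites consist of integers. We write $A\asymp B$ if $cB\le A\le CB$. The positive constants $c,C$, and those implied by $O(\cdot)$, depend only on $L,\kappa,g$, except in Sections \ref{smain} and \ref{sgam}, where they may depend on the walk.

\section{Auxiliary results}\label{aux}

\subsection{Exit probabilities}

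Let $\tau_x=\inf\{k\ge0:X_k\le x\}$, $\sigma_y=\inf\{k\ge0:X_k\ge y\}$ and $e_x=\PP_{x+1}(\tau_x=\infty)$. For $y\ge1$, let $\vartheta_y$ be the time at which the walk completes its $(a_g+1)$-th passage $y+1\to y\to y-1$. Thus $g(W_y)\le1_{\{\vartheta_y=\infty\}}$. Let $M_y$ be the number of visits to $I_y=[y-L,y+L]$ before $\vartheta_y$.

If $u\ge0$ and $u(z)\ge\sum_wp(z,w)u(w)$, then $u(z)\ge\kappa u(z\pm1)$ by (E). We call this the Harnack inequality.

\begin{lemma}\label{esc}
{\rm(i)} We have $0<e_x\asymp e_{x+1}$. Moreover, $\PP_z(\tau_x=\infty)\ge ce_x$ for $z>x$, and $\PP_z(\tau_x=\infty)\le Ce_x$ for $z\le x+L$.

{\rm(ii)} For all $z$ we have $\PP_z(M_y\ge k)\le Ce^{-ck}$. For $z\le y+L$,
\[
\PP_z(\vartheta_y=\infty)\le\EE_z(M_y^2;\vartheta_y=\infty)\le Ce_y .
\]
\end{lemma}

\begin{proof}
(i) By the Harnack inequality, $\PP_z(\tau_x=\infty)\asymp e_x$ on $(x,x+L]$. These numbers are positive by transience. A walk started above $x+L$ cannot reach $[0,x]$ without entering $(x,x+L]$, so the lower bound holds for all $z>x$. Clearly $e_x\ge\kappa e_{x+1}$. The expected number of visits to $x+1$ before $\tau_x$ is at most $1/\kappa$. Decomposing $\{\tau_x=\infty\}$ at the last of them gives $e_x\le Ce_{x+1}$.

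(ii) From any point of $I_y$, the walk can make $a_g+1$ passages along a nearest-neighbor path in $I_y$ of at most $L+4a_g+3$ steps. This gives the exponential tail. For $z\le y+L$ we have $M_y\ge1$ on $\{\vartheta_y=\infty\}$. If $\vartheta_y=\infty$ and $M_y=k$, then the $k$-th visit to $I_y$ is the last one. By (i), a given visit is the last one with conditional probability at most $Ce_{y+L}\le Ce_y$. Hence $\PP_z(M_y=k,\vartheta_y=\infty)\le Ce^{-ck}e_y$.
\end{proof}

\begin{lemma}\label{scale}
We have $\delta_x\asymp e_x$, $t_x\to\infty$, and
\[
|\log h(x+1)-\log h(x)|\le C\delta_x,\qquad t_x=-\log h(x)+O(\delta_x).
\]
\end{lemma}

\begin{proof}
The walk from $x+1$ visits $x$ with probability at least $\kappa\vee(1-Ce_x)$. This follows from Lemma \ref{esc}(ii), or from the definition of $e_0$ if $x=0$. The same bound holds for the probability that the walk from $x$ visits $x+1$. By the strong Markov property, $|\log h(x+1)-\log h(x)|\le Ce_x$. Therefore $t_x=-\log h(x)+O(e_x)$ and
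\[
\delta_x=L^{-1}\log\big(\bar h(x)/\bar h(x+L)\big)\le Ce_x .
\]
A walk going from $z\ge x+L$ to $0$ enters $[x,x+L)$. So $h(z)\le\PP_z(\tau_{x+L-1}<\infty)\bar h(x)\le(1-ce_x)\bar h(x)$, which gives $\delta_x\ge ce_x$. Finally, $\EE h(X_k)\to0$ by transience. Hence $\inf h=0$ and $t_x\to\infty$.
\end{proof}

From now on we use without comment that
\[
\delta_x\asymp\delta_{x+1},\qquad\delta_x\le C,\qquad c(\delta_x+\delta_y)\le t_y-t_x\le C(y-x)\quad(x<y),
\]
and that $1+K(x,y)=1/(1-e^{t_x-t_y})$.

\begin{lemma}\label{exit}
Let $0\le x<y\le z\le y+L$ and write $K=K(x,y)$. Then
\begin{equation}\label{e1}
\PP_z(\tau_x<\infty)=e^{t_x-t_y+O(\delta_x+\delta_y)},\qquad\PP_z(\tau_x=\infty)\asymp1/(1+K).
\end{equation}
If moreover $x<w\le x+L<y$, then
\begin{equation}\label{e2}
\PP_w(\sigma_y<\tau_x)\asymp\delta_x(1+K),\quad\ \PP_{y-1}(\tau_x<\sigma_y)\asymp\delta_yK,\quad\ \PP_z(\tau_x<\vartheta_y)\le C\delta_yK .
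\end{equation}
\end{lemma}

\begin{proof}
The first formula follows from $h(z)=\EE_z(h(X_{\tau_x});\tau_x<\infty)$ and Lemma \ref{scale}. It shows that $\PP_z(\tau_x=\infty)$ and $1-e^{t_x-t_y}$ differ by $O(\delta_x+\delta_y)$. Both are at least $c(\delta_x+\delta_y)$, the former because it is at least $ce_x\vee e_{z-1}$. So they are comparable, and \eqref{e1} holds. The first estimate in \eqref{e2} follows from \eqref{e1}, from $\PP_w(\tau_x=\infty)\asymp\delta_x$, and from the Markov property at $\sigma_y$.

Let $u=\PP_{y-1}(\tau_x<\sigma_y)$. By the Harnack inequality, $\PP_v(\tau_x<\sigma_y)\le Cu$ for $v\in[y-L,y)$. Decomposing at the last visit to $[y,\infty)$ before $\tau_x$, we get for every stopping time $T$
\begin{equation}\label{last}
\PP_z(\tau_x<T)\le Cu\,\EE_z\#\{k<T:X_k\in I_y\}.
\end{equation}
Take $z=y$ and let $T$ be the first return time to $y$. The expectation in \eqref{last} is then bounded, by (E). Thus $\kappa u\le\PP_y(\tau_x<T)\le Cu$. Also $\kappa e_y\le\PP_y(\tau_x=T=\infty)\le\PP_y(\vartheta_y=\infty)\le Ce_y$. The excursions from $y$ are i.i.d., so
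\[
\frac u{\delta_y}\asymp\frac{\PP_y(\tau_x<T)}{\PP_y(\tau_x=T=\infty)}=\frac{\PP_y(\tau_x<\infty)}{\PP_y(\tau_x=\infty)}\asymp K .
\]
The last estimate in \eqref{e2} is now \eqref{last} with $T=\vartheta_y$.
\end{proof}

We record a consequence of \eqref{e2}:
\begin{equation}\label{ratio}
\frac{\delta_ye^{-t_y}}{\delta_xe^{-t_x}}\asymp\frac{\PP_{y-1}(\tau_x<\sigma_y)}{\PP_{x+1}(\sigma_y<\tau_x)},\qquad y>x+L .
\end{equation}

Let $\omega_y=(X_{\sigma_y-1}-y,X_{\sigma_y}-y)$ be the first letter of $W_y$. The next lemma is a loss of memory property, of a kind familiar from walks on strips \cite{bg}.

\begin{lemma}\label{mix}
For $x<w\le x+L<y$ and any function $\varphi$ with values in $[0,1]$,
\[
\big|\EE_w(\varphi(\omega_y)\mid\sigma_y<\tau_x)-\EE\varphi(\omega_y)\big|\le Ce^{-c(y-x)} .
\]
\end{lemma}

\begin{proof}
For $x<z<y$ put $v(z)=\PP_z(\sigma_y<\tau_x)$ and $f(z)=\EE_z(\varphi(\omega_y)\mid\sigma_y<\tau_x)$. On $(x,y-L)$, the function $f$ is harmonic for the transition probabilities $p(z,z')v(z')/v(z)$. These give mass at least $\kappa^2$ to each nearest-neighbor step inside $(x,y)$.

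Let $x+L\le z<y-L$. Start the transformed chain in $(x,z]$ and stop it on $[z,z+L]$. It enters $(z-L,z]$ no later than it stops, so it stops at $z$ with probability at least $\kappa^{2L}$. Hence
\[
\operatorname{osc}_{(x,z]}f\le(1-\kappa^{2L})\operatorname{osc}_{(x,z+L]}f .
\]
By iteration, the oscillation of $f$ on $(x,x+L]$ is at most $Ce^{-c(y-x)}$. Decomposing at the last exit from $[0,x]$ before $\sigma_y$ shows that $\EE\varphi(\omega_y)$ is a convex combination of the values of $f$ on $(x,x+L]$.
\end{proof}

\subsection{Some bounded kernels}

For a finitely supported real vector $\nu=(\nu_x)_{x\ge1}$, let $\|\nu\|^2=\sum_x\nu_x^2/\delta_x$. The symbol $\langle\cdot,\cdot\rangle$ denotes the unweighted inner product. A kernel $A$ is \emph{bounded} if $|\sum_{x,y}A(x,y)\nu_x\nu'_y|\le C\|\nu\|\,\|\nu'\|$ for all $\nu,\nu'$.

We split the positive integers into blocks $B_j=(n_{j-1},n_j]$. Here $n_0=0$, and $n_j$ is the least integer for which $\Delta_j=\sum_{x\in B_j}\delta_x\ge1$. Thus $1\le\Delta_j\le C$. Let $d_x=\delta_{x-1}\wedge\delta_x$ and
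\[
H(x,y)=\begin{cases}1/d_x,&x=y,\\ 1/(2|t_x-t_y|),&x\ne y\text{ in the same block},\\0,&\text{otherwise.}\end{cases}
\]
If $\nu$ is supported in one block, then
\begin{equation}\label{psd}
\langle\nu,H\nu\rangle=\int_0^\infty\frac{dr}{r^3}\int_{\mathbb R}\Big(\sum_x\nu_x1_{\{d_x<r\}}1_{\{s\le t_x\le s+r\}}\Big)^2ds .
\end{equation}
Indeed, for $x\ne y$ we have $|t_x-t_y|\ge d_x\vee d_y$ and $\int_0^\infty(r-|t_x-t_y|)_+r^{-3}dr=1/(2|t_x-t_y|)$. The diagonal terms give $\int_{d_x}^\infty r^{-2}dr=1/d_x$. In particular, $H$ is positive semidefinite.

For $\ve>0$ put $R_\ve(x,x)=0$ and
\[
R_\ve(x,y)=e^{-|t_x-t_y|/2}+\frac{\delta_x+\delta_y}{(t_x-t_y)^2}+\frac{e^{-\ve|x-y|}}{|t_x-t_y|},\qquad x\ne y .
\]

\begin{lemma}\label{ker}
The kernel $R_\ve$ is bounded, with a constant that also depends on $\ve$. The kernel $K(x,y)1_{\{x<y\}}-H(x,y)$ is bounded.
\end{lemma}

\begin{proof}
The first term of $R_\ve$ is bounded by Schur's test, since $\sum_y\delta_ye^{-|t_x-t_y|/2}\le C$. The third is bounded because $|t_x-t_y|\ge c\sqrt{\delta_x\delta_y}$.

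For the second term, let $f$ be the function equal to $|\nu_x|/\delta_x$ on $[t_x,t_{x+1})$ and to $0$ elsewhere. Then $\|f\|_{L^2}=\|\nu\|$. Let $f^*$ be its Hardy--Littlewood maximal function. If $x\ne y$, $s\in[t_x,t_{x+1})$ and $s'\in[t_y,t_{y+1})$, then $\delta_y+|s-s'|\le C|t_x-t_y|$. Hence
\[
\sum_{x\ne y}\frac{\delta_y|\nu_x|}{(t_x-t_y)^2}\le C\int\frac{\delta_yf(s)\,ds}{(\delta_y+|s-s'|)^2}\le Cf^*(s') .
\]
Multiply by $|\nu'_y|/\delta_y$, integrate over $s'$, sum over $y$, and use $\|f^*\|_{L^2}\le C\|f\|_{L^2}$. This shows that $\delta_y/(t_x-t_y)^2$ is a bounded kernel, and so is its transpose.

The inequality of Montgomery and Vaughan \cite[Theorem 2]{mv} states that, for distinct reals $t_x$ and complex $u_x$,
\[
\Big|\sum_{x\ne y}\frac{u_x\bar u_y}{t_y-t_x}\Big|\le\frac{3\pi}2\sum_x\frac{|u_x|^2}{\min_{y\ne x}|t_y-t_x|}.
\]
The norm of a skew-Hermitian matrix equals its numerical radius. So $G(x,y)=1_{\{x\ne y\}}/(t_y-t_x)$ is bounded. By the Cauchy--Schwarz inequality, so are its restrictions to $\bigcup_jB_j\times B_j$ and to $\bigcup_jB_j\times B_{j+1}$.

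Off the diagonal, $G1_{\{x<y\}}-H$ equals $G/2$ on the first of these sets and $G$ on the second. For $x<y$ in either set, $|K-G|\le1/2\le Ce^{-|t_x-t_y|/2}$. For all other pairs $x<y$ we have $t_y-t_x\ge1$, and so $K\le Ce^{-|t_x-t_y|/2}$. Finally, the diagonal of $H$ is bounded because $d_x\asymp\delta_x$.
\end{proof}

\section{A version of the exponential formula}\label{abs}

For numbers $m_x>0$ and $\lambda>0$, let $A_\lambda$ be the positive definite $n\times n$ matrix $\operatorname{diag}(1/(\lambda m_x))+H$, and put
\begin{equation}\label{qhat}
\widehat Q_n(\lambda)=\langle\mathbf 1,A_\lambda^{-1}\mathbf 1\rangle=\max_{0\ne\nu\in\mathbb R^n}\frac{(\sum_x\nu_x)^2}{\langle\nu,A_\lambda\nu\rangle}.
\end{equation}
The following theorem uses no Markov property. In this section the constants also depend on those in its hypotheses.

\begin{theorem}\label{gen}
Let $(\GG_x)_{x\ge0}$ be a filtration. Let $Y_x\in[0,1]$ and $U_x\ge1$, $x\ge1$, be adapted, with $m_x=\EE Y_x\asymp\delta_x$. Assume the following.
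\begin{enumerate}
\item[\rm(a)] For each $y\ge1$ there is $0\le x<y$ with $t_y-t_x\le C_1$ and $\EE(Y_yU_y^2\mid\GG_x)\le C_1\delta_y$.
\item[\rm(b)] For some $\ve>0$ and all $1\le x<y$,
\[
\big|\EE(Y_y\mid\GG_x)-m_y(1+K(x,y))\big|\le C_1U_x\,\delta_y\,e^{-\ve(t_y-t_x)}R_\ve(x,y).
\]
\end{enumerate}
Then for small $\lambda>0$, uniformly in $n$,
\[
-\log\EE e^{-\lambda(Y_1+\dots+Y_n)}=(1+O(\lambda))\,\widehat Q_n(\lambda).
\]
\end{theorem}

\begin{proof}
Put $Z_x=\prod_{z=1}^x(1-\lambda Y_z)$, $F_x=\EE Z_x$, and
\[
\nu_x=\frac{\lambda\EE(Z_{x-1}Y_x)}{F_{x-1}},\qquad\tilde\nu_x=\frac{\lambda\EE(Z_{x-1}Y_xU_x)}{F_{x-1}},\qquad S=\sum_{x=1}^n\nu_x .
\]
Then $0\le\nu_x\le\tilde\nu_x$, $\nu_x\le\lambda\le1/2$ and $F_x=(1-\nu_x)F_{x-1}$. All vectors below are restricted to $[1,n]$.

\emph{Step 1: an a priori bound.} We show by induction that, for small $\lambda$,
\begin{equation}\label{apr}
\EE(Z_{y-1}Y_yU_y^2)\le2C_1\delta_yF_{y-1},\qquad\text{and hence}\quad\nu_y\le2C_1\lambda\delta_y .
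\end{equation}
Take $x$ as in (a). By the induction hypothesis,
\[
F_x/F_{y-1}=\prod_{x<z<y}(1-\nu_z)^{-1}\le e^{4C_1^2\lambda}\le2 .
\]
Since $Z_{y-1}\le Z_x$, we get $\EE(Z_{y-1}Y_yU_y^2)\le C_1\delta_yF_x\le2C_1\delta_yF_{y-1}$, as claimed.

By \eqref{apr} and the Cauchy--Schwarz inequality, $\tilde\nu_x^2\le C\lambda\delta_x\nu_x$. Altogether,
\begin{equation}\label{apr2}
\|\tilde\nu\|^2\le C\lambda S,\qquad1\le F_{x-1}/F_{y-1}\le e^{C\lambda(t_y-t_x)}\quad(x<y).
\end{equation}

\emph{Step 2: the Volterra equation.} We have $Z_{y-1}=1-\lambda\sum_{x<y}Z_{x-1}Y_x$. Multiplying by $Y_y-m_y$ and taking expectations gives
\[
F_{y-1}\Big(\frac{\nu_y}\lambda-m_y\Big)=-\lambda\sum_{x<y}\EE\big[Z_{x-1}Y_x\big(\EE(Y_y\mid\GG_x)-m_y\big)\big].
\]
Divide by $m_yF_{y-1}$ and use (b):
\[
\frac{\nu_y}{\lambda m_y}+\sum_{x<y}\frac{F_{x-1}}{F_{y-1}}\Big[K(x,y)\nu_x+O\big(e^{-\ve(t_y-t_x)}R_\ve(x,y)\tilde\nu_x\big)\Big]=1 .
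\]
Let $\lambda$ be so small that $C\lambda\le\ve\wedge\frac12$ in \eqref{apr2}. Since $(e^{s/2}-1)/(e^s-1)\le e^{-s/2}$, we obtain
\[
\frac{\nu_y}{\lambda m_y}+\sum_{x<y}K(x,y)\nu_x=1+O\Big(\sum_xR_\ve(x,y)\tilde\nu_x\Big).
\]
By Lemma \ref{ker}, this implies
\begin{equation}\label{vol}
|\langle\nu',A_\lambda\nu-\mathbf 1\rangle|\le C\|\tilde\nu\|\,\|\nu'\|\qquad\text{for all }\nu'\in\mathbb R^n .
\end{equation}

\emph{Step 3: solving the equation.} Write $\widehat Q=\widehat Q_n(\lambda)$ and take $\nu'=A_\lambda^{-1}\mathbf 1$. As $A_\lambda$ is symmetric, the left side of \eqref{vol} is $|S-\widehat Q|$. As $H$ is positive semidefinite, $\|\nu'\|^2\le C\lambda\langle\nu',A_\lambda\nu'\rangle=C\lambda\widehat Q$. Together with \eqref{apr2}, this gives $|S-\widehat Q|\le C\lambda(S\widehat Q)^{1/2}$. Hence $S=(1+O(\lambda))\widehat Q$, and
\[
-\log F_n=-\sum_{x\le n}\log(1-\nu_x)=(1+O(\lambda))\widehat Q_n(\lambda).
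\]
Finally, let $\lambda'=1-e^{-\lambda}$. Then $1-\lambda Y_x\le e^{-\lambda Y_x}\le1-\lambda'Y_x$, and $\widehat Q_n(\lambda')\ge(\lambda'/\lambda)\widehat Q_n(\lambda)$ by \eqref{qhat}. Applying the last display to $\lambda$ and to $\lambda'$ completes the proof.
\end{proof}

\section{Loops, escapes and dependence--Proof of Theorem \ref{lap}}\label{dep}

\subsection{Loops and escapes}

Let $\GG_0$ be trivial. For $x\ge1$, let $\GG_x$ be generated by the chronological list of the steps $(X_k,X_{k+1})$ with $X_k\wedge X_{k+1}\le x$. This is a filtration, and $Y_x=g(W_x)$ and $U_x=\xi(x,\uparrow)$ are adapted to it.

In the terminology of \cite{ww}, the part of the path above $x$ consists of $U_x-1$ loops and one escape. Their starting points lie in $(x,x+L]$. These points, and the last step of each loop, are $\GG_x$-measurable. By the strong Markov property, the pieces are independent given $\GG_x$, with the following laws.
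\begin{itemize}
\item A loop from $w$ with last step $(u,v)$ is the walk from $w$, stopped at $\tau_x$ and conditioned on $\mathcal A=\{\tau_x<\infty,\ (X_{\tau_x-1},X_{\tau_x})=(u,v)\}$.
\item The escape from $w$ is the walk from $w$ conditioned on $\mathcal A=\{\tau_x=\infty\}$.
\end{itemize}
In both cases a step from $z>x$ to $z'>x$ has probability $p(z,z')\PP_{z'}(\mathcal A)/\PP_z(\mathcal A)$. This is at least $\kappa^2$ when $|z-z'|=1$.

\subsection{Dependence}

\begin{proposition}\label{hyp}
These $\GG_x$, $Y_x$ and $U_x$ satisfy the hypotheses of Theorem \ref{gen}.
\end{proposition}

\begin{proof}
Lemma \ref{esc} gives $m_x\le C\delta_x$. For the lower bound, note that the walk hits $x-1$ before $\sigma_x$ with probability at least $\kappa^L$. It can then follow a fixed simple word on which $g>0$, and escape from $x+1$. So $m_x\ge ce_x$.

\emph{Condition} (a). Let $x$ be the largest integer with $1\le x<y-L$ and $t_{y-L}-t_x\ge1$, and let $x=0$ if there is none. Then $t_y-t_x\le C$. Every upcrossing at $y$ starts in $I_y$, so $Y_yU_y^2\le M_y^21_{\{\vartheta_y=\infty\}}$. If $x=0$, we apply Lemma \ref{esc}(ii).

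If $x\ge1$, we repeat the proof of that lemma conditionally on $\GG_x$. Nearest-neighbor steps in $I_y$ have conditional probability at least $\kappa^2$, so $\PP(M_y\ge k\mid\GG_x)\le Ce^{-ck}$. A visit to $z\in I_y$ can be the last visit to $I_y$ only if it belongs to the escape. In that case it is the last one with probability at most $Ce_y/\PP_z(\tau_x=\infty)$, which is at most $C\delta_y$ by \eqref{e1}. This proves (a).

\emph{Condition} (b). Write $K=K(x,y)$ and $s=t_y-t_x$. If $y\le x+L$, then $s\asymp\delta_y$. The left side of (b) is then bounded above and $\delta_ye^{-\ve s}R_\ve(x,y)$ is bounded below, so (b) holds.

Let $y>x+L$. All the letters of $W_y$ then come from the loops and the escape. Consider a loop from $w$. By the Harnack inequality, $\PP_z(\mathcal A)\le C\PP_w(\mathcal A)$ for $z\in(x,x+L]$. For $z\ge y$ it follows that
\[
\PP_z(\mathcal A)\le C\PP_w(\mathcal A)\PP_z(\tau_{x+L}<\infty)\le C\PP_w(\mathcal A)\PP_z(\tau_x<\infty).
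\]
By Lemma \ref{exit}, the loop reaches $[y,\infty)$ with probability at most $C\delta_x(1+K)e^{-s}=C\delta_xK$.

Now let $w$ be the starting point of the escape, and put $\pi=\PP_w(\tau_x=\infty\mid\sigma_y<\tau_x)$. By \eqref{e1},
\begin{equation}\label{pi}
1/\pi\asymp1+K,\qquad1/\pi=1+K+O\big((\delta_x+\delta_y)K(1+K)\big).
\end{equation}
By Lemma \ref{esc}(ii), the escape makes at most $a_g$ passages at $y$ with probability at most $C\delta_y/\pi$. Let $W_y^*$ be the word of the escape alone. We have $g(W_y)=g(W_y^*)$ unless some loop reaches $[y,\infty)$ and $J(W_y^*)\le a_g$. By conditional independence,
\begin{equation}\label{d1}
\big|\EE(Y_y\mid\GG_x)-\EE_w(g(W_y)\mid\tau_x=\infty)\big|\le CU_x\delta_x\delta_yK(1+K).
\end{equation}

Let $\varphi(\omega)$ be the expectation of $g(W_y)$ given that its first letter is $\omega$. By the Markov property it does not depend on the earlier path, and $0\le\varphi\le C\delta_y$ by Lemma \ref{esc}(ii). Lemma \ref{mix} therefore gives
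\[
\EE_w(g(W_y)\mid\sigma_y<\tau_x)=m_y+O(\delta_ye^{-c(y-x)}).
\]
The contribution of $\{\tau_x<\infty\}$ to this expectation is at most
\[
\max_{y\le z<y+L}\PP_z(\tau_x<\vartheta_y)\cdot\max_{v\le x}\PP_v(\vartheta_y=\infty)\le C\delta_y^2K .
\]
Consequently,
\begin{equation}\label{d2}
\EE_w(g(W_y)\mid\tau_x=\infty)=\pi^{-1}\big(m_y+O(\delta_ye^{-c(y-x)}+\delta_y^2K)\big).
\end{equation}
By \eqref{pi}--\eqref{d2}, the left side of (b) is at most
\[
CU_x\delta_y\big[(\delta_x+\delta_y)K(1+K)+e^{-c(y-x)}(1+K)\big].
\]
Since $K(1+K)\le Ce^{-s/2}/s^2$, $1+K\le(1+s)/s$ and $s\le C(y-x)$, condition (b) holds for a small $\ve$.
\end{proof}

\subsection{Proofs of Theorem \ref{lap} and Corollary \ref{fin}}

\begin{proof}[Proof of Theorem \ref{lap}]
By Proposition \ref{hyp} and Theorem \ref{gen},
\begin{equation}\label{lq}
-\log\EE e^{-\lambda N_n}=(1+O(\lambda))\widehat Q_n(\lambda).
\end{equation}
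By Lemma \ref{ker}, the quadratic form that defines $Q_n(\lambda)$ differs from $\langle\nu,A_\lambda\nu\rangle$ by at most $C\|\nu\|^2\le C\lambda\langle\nu,A_\lambda\nu\rangle$. Hence $Q_n(\lambda)=(1+O(\lambda))\widehat Q_n(\lambda)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{fin}]
By Theorem \ref{lap}, $\PP(N_\infty=\infty)=1$ if and only if $Q_n(\lambda)\to\infty$. This condition does not depend on $g$, since replacing $\lambda m_x$ by $\delta_x$ changes \eqref{qhat} by a factor that is bounded above and below uniformly in $n$.

The event $\{N_\infty=\infty\}$ is shift invariant, so $u(z)=\PP_z(N_\infty=\infty)$ is harmonic. Suppose that $u(0)<1$. By L\'evy's zero-one law, $u(X_k)\to0$ with positive probability. The path passes within distance $L$ of every site, so the Harnack inequality gives $u(z)\to0$ as $z\to\infty$. Thus $u(0)=\lim_k\EE u(X_k)=0$.
\end{proof}

\section{Expectations--Proof of Proposition \ref{exp}}\label{sexp}

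Assume (H). We prove that
\begin{equation}\label{mc}
\delta_x\to0\qquad\text{and}\qquad m_x/\delta_x\to c_g\in(0,\infty).
\end{equation}
Summing over $x$ then gives $\EE N_n\sim c_gt_n\sim c_g\log(1/h(n))$. Let $S$ be the random walk on $\mathbb Z$ with step law $\mu$. It is irreducible and recurrent. On bounded time intervals, $X-x$ under $\PP_{x+v}$ converges in law, as $x\to\infty$, to $S$ started from $v$.

\emph{Step 1: $h$ is locally linear.} Fix $j>L$, put $y=x+j$ and let $x\to\infty$. The two probabilities in \eqref{ratio} converge to gambler's ruin probabilities of $S$, which are $\asymp1/j$ by optional stopping. Since $e_x\le\PP_{x+1}(\sigma_{x+j}<\tau_x)$, we get $\delta_x\to0$. Then \eqref{ratio} gives $\limsup_x\delta_{x+j}/\delta_x\le C$ for every $j\in\mathbb Z$, with $C$ independent of $j$.

Put $u_x(j)=(1-h(x+j)/h(x))/\delta_x$. By Lemma \ref{scale}, every sequence of values of $x$ tending to infinity has a subsequence along which $u_x$ converges pointwise. The limit $u$ has bounded increments, satisfies $u(0)=0$, and is harmonic for $S$. Its increments are bounded and harmonic, hence constant by recurrence. So $u(j)=\alpha j$. Along the subsequence,
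\[
L\delta_x=\log\big(\bar h(x)/\bar h(x+L)\big)=(\alpha L+o(1))\delta_x .
\]
Thus $\alpha=1$, and $u_x(j)\to j$ for all $j$.

\emph{Step 2: escape probabilities.} For $v\ge1$, the identity $h(x+v)=\EE_{x+v}(h(X_{\tau_x});\tau_x<\infty)$ gives
\[
\frac{\PP_{x+v}(\tau_x=\infty)}{\delta_x}=u_x(v)-\EE_{x+v}\big(u_x(X_{\tau_x}-x);\tau_x<\infty\big)\to V(v):=v-\EE_vS_\tau ,
\]
where $\tau=\inf\{k:S_k\le0\}$. Set $V(v)=0$ for $v\le0$.

\emph{Step 3: summing over words.} By Lemma \ref{mix}, for each $j>L$ the law of $\omega_x$ is within $Ce^{-cj}$ of its law under $\PP_{x-j+1}(\,\cdot\mid\sigma_x<\tau_{x-j})$. The latter converges as $x\to\infty$. Hence $\omega_x$ converges in law, to a limit that depends only on $\mu$. Start $S$ with a step drawn from this limit, and let $W^{(k)}$ be its first $k$ letters at $0$. By recurrence of $S$, the first $k$ letters $W_x^{(k)}$ of $W_x$ converge in law to $W^{(k)}$.

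Let $v(w)$ be the endpoint of the last letter of $w$. By the Markov property,
\[
m_x=\sum_{k\ge1}\EE\Big[g(W_x^{(k)})\,\PP_{x+v(W_x^{(k)})}(\tau_x=\infty);\ W_x\text{ has at least }k\text{ letters}\Big].
\]
The $k$-th term is at most $C\delta_x\PP(M_x\ge k)\le C\delta_xe^{-ck}$. By dominated convergence,
\[
\frac{m_x}{\delta_x}\to c_g:=\sum_{k\ge1}\EE\big[g(W^{(k)})V(v(W^{(k)}))\big].
\]
This limit is linear in $g$, and it is finite and positive because $m_x\asymp\delta_x$. If $\mu(\pm1)=1/2$, then the first letter is $(-1,0)$, $V(1)=1$, and each departure from $0$ contributes a factor $1/2$. This gives the stated formula.\qed

\section{Limit distributions--Proof of Theorem \ref{main}}\label{smain}

The matrix $A_\lambda$ is block diagonal, so $\widehat Q_{n_j}=q_1+\dots+q_j$, where $q_i$ is defined by \eqref{qhat} with $\nu$ supported in $B_i$. Let $s_l\ge0$ be the eigenvalues of the matrix $(\sqrt{m_x}H(x,y)\sqrt{m_y})_{x,y\in B_i}$. Let $a_l$ be the squared coordinates of $(\sqrt{m_x})_{x\in B_i}$ in an orthonormal eigenbasis. Then
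\begin{equation}\label{spec}
q_i(\lambda)=\sum_l\frac{a_l\lambda}{1+\lambda s_l}\le\lambda\sum_{x\in B_i}m_x\le C\lambda .
\end{equation}
Since $\widehat Q_n$ is nondecreasing in $n$, \eqref{lq} yields, uniformly in $n$,
\begin{equation}\label{blk}
-\log\EE e^{-\lambda N_n}=(1+O(\lambda))\sum_{i:\,n_i\le n}q_i(\lambda)+O(\lambda).
\end{equation}

\subsection{Proof of part (i)}

We may assume that $\zeta\not\equiv0$. Let $\Phi(\theta)=-\log\EE e^{-\theta\zeta}$. Since $0\le N_{n+1}-N_n\le1$, we also have $N_n/b_{n+1}\dto\zeta$, and this forces $b_{n+1}/b_n\to1$. For $r>0$, let $n(r)$ be the least index with $b_{n(r)}\ge rb_n$. Then $n(r)\to\infty$ and $b_{n(r)}/b_n\to r$, so
\begin{equation}\label{nr}
N_{n(r)}/b_n\dto r\zeta .
\end{equation}
For $r<1$ we have $n(r)\le n$. By \eqref{blk} and \eqref{nr},
\begin{equation}\label{inc}
\frac{\Phi(\theta)-\Phi(r\theta)}{\theta}=\lim_{n\to\infty}\ \sum_{i:\,n(r)<n_i\le n}\frac{q_i(\theta/b_n)}\theta,\qquad\theta>0 .
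\end{equation}

A Stieltjes function is a finite function on $(0,\infty)$ of the form
\[
\theta\mapsto\frac a\theta+\int_{[0,\infty)}\frac{\rho(dw)}{1+\theta w},\qquad a\ge0 .
\]
A finite pointwise limit of Stieltjes functions is a Stieltjes function \cite[Theorem 2.2]{ssv}. By \eqref{spec}, the left side of \eqref{inc} is therefore a Stieltjes function. Dividing by $1-r$ and letting $r\uparrow1$, we see that $\Phi'$ is one too. Since $\Phi(0+)=0$, the function $\Phi'$ is integrable at $0$, so $a=0$. Integration gives \eqref{ggc}.\qed

\begin{remark}
The comparison of $n$ with $n(r)$ is L\'evy's argument for self-decomposable laws. For the relation between self-decomposability and Thorin's class, see \cite{bms}.
\end{remark}

\subsection{An auxiliary lemma}

For $f\ge0$ write
\[
\Lambda_f(T,\lambda)=\int_0^T\frac{\lambda\,dt}{1+\lambda f(t)} .
\]

\begin{lemma}\label{sand}
Assume {\rm(H)}. Let $\ell:[0,\infty)\to[0,\infty)$ satisfy $\ell(t)=\log(1/\delta_x)+O(1)$ for $t\in[t_x,t_{x+1})$. Let $\ell^+(t)$ and $\ell^-(t)$ be the supremum and the infimum of $\ell$ over $\{s\ge0:|s-t|<2\}$. Then, as $\lambda\to0$ and uniformly in $n$,
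\[
(1-o(1))\Lambda_{\ell^+}(t_n,\lambda)-o(1)\le-\log\EE e^{-\lambda N_n/c_g}\le(1+o(1))\Lambda_{\ell^-}(t_n,\lambda)+o(1).
\]
\end{lemma}

\begin{proof}
Fix $\ve>0$. By \eqref{mc} and \eqref{qhat}, for all large $i$ we have $\Delta_i<2$, and $q_i(\lambda/c_g)$ is within a factor $1\pm\ve$ of
\[
q_i^\circ(\lambda)=\max_\nu\frac{(\sum_x\nu_x)^2}{\lambda^{-1}\|\nu\|^2+\langle\nu,H\nu\rangle},
\]
where $\nu\ne0$ is supported in $B_i$. Let $\underline\delta$ and $\overline\delta$ be the minimum and the maximum of $\delta_x$ on $B_i$. We may assume that $\overline\delta<1$.

By the Cauchy--Schwarz inequality, $\|\nu\|^2\ge(\sum\nu_x)^2/\Delta_i$. For $r>\overline\delta$, the function of $s$ that is squared in \eqref{psd} has integral $r\sum\nu_x$, and it is supported in an interval of length $\Delta_i+r$. Hence
\[
\langle\nu,H\nu\rangle\ge\Big(\sum\nu_x\Big)^2\int_{\overline\delta}^\infty\frac{dr}{r(\Delta_i+r)}\ge\frac{(\sum\nu_x)^2}{\Delta_i}\log\frac1{\overline\delta}.
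\]
In the other direction, take $\nu_x=\delta_x$ on $B_i$. Comparing the inner sum with an integral,
\[
\langle\nu,H\nu\rangle=\sum_{y\in B_i}\delta_y\Big(\frac{\delta_y}{d_y}+\sum_{x\in B_i,\,x<y}\frac{\delta_x}{t_y-t_x}\Big)\le\Delta_i\Big(C+\log\frac1{\underline\delta}\Big).
\]
Therefore
\[
\frac{\lambda\Delta_i}{1+\lambda(C+\log(1/\underline\delta))}\le q_i^\circ(\lambda)\le\frac{\lambda\Delta_i}{1+\lambda\log(1/\overline\delta)} .
\]
The interval $[t_{n_{i-1}+1},t_{n_i+1})$ has length $\Delta_i$. On it we have $\log(1/\underline\delta)\le\ell^++C$ and $\log(1/\overline\delta)\ge\ell^--C$. These additive constants change the integrands by a factor $1+O(\lambda)$. The finitely many excluded blocks and the last incomplete block contribute at most $C(\ve)\lambda$. The lemma now follows from \eqref{blk}.
\end{proof}

\subsection{Proof of part (ii)}

Let $\Phi$ be the function in \eqref{ggc}, so that $\Phi'(\theta)=\int\rho(dw)/(1+\theta w)$. For $k\ge1$ put
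\[
r_k=\lfloor k^{1/4}\rfloor,\qquad\rho_{k,i}=\rho\Big(\Big[\frac{i-1}{r_k},\frac i{r_k}\Big)\Big),\qquad\psi_k(\theta)=\sum_{i=1}^{r_k^2}\frac{\rho_{k,i}}{1+\theta i/r_k}.
\]
Then $\psi_k\le\Phi'$, and $\psi_k\to\Phi'$ locally uniformly on $(0,\infty)$.

We build a continuous function $\ell$ on $[0,\infty)$ in consecutive stages $k=1,2,\dots$. Stage $k$ has $r_k^2$ flat pieces. The $i$-th has height $k^2i/r_k$ and length $(2k-1)\rho_{k,i}$, possibly $0$. Each flat piece is followed by a linear piece of length $1$ that leads to the next height. On stage $k$ we have $\ell\ge k$ and $|\ell'|\le(k+1)^3$.

Define $t_0=0$, $\delta_x=e^{-\ell(t_x)}$ and $t_{x+1}=t_x+\delta_x$. Then $t_x\to\infty$ and $\delta_x\to0$. The oscillation of $\ell$ on $[t_x,t_{x+1}]$ tends to $0$, so $\delta_{x+1}/\delta_x\to1$. Let $p(0,1)=1$ and
\[
p(x,x+1)=1-p(x,x-1)=\frac{e^{-t_{x-1}}-e^{-t_x}}{e^{-t_{x-1}}-e^{-t_{x+1}}},\qquad x\ge1 .
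\]
These numbers lie in $(0,1)$ and tend to $1/2$, so (E) and (H) hold. The function $e^{-t_x}$ is harmonic off $0$, equals $1$ at $0$, and tends to $0$. Hence it equals $h(x)$. So the walk is transient, the notation $t_x,\delta_x$ agrees with the earlier one, and Lemma \ref{sand} applies to $\ell$.

Let $T_m$ be the end of stage $m$, with $T_0=0$. Put $b_n=m^2$ when $T_{m-1}\le t_n<T_m$. Outside a set of measure $O(\sum_{k\le m}r_k^2)=o(m^2)$, every point of $[0,T_m]$ lies in a flat piece and satisfies $\ell^+=\ell^-=\ell$. Hence
\[
\Lambda_{\ell^\pm}\Big(T_m,\frac\theta{m^2}\Big)=\sum_{k=1}^m\frac{2k-1}{m^2}\,\theta\,\psi_k\Big(\frac{\theta k^2}{m^2}\Big)+o(1)\to\int_0^1\theta\Phi'(\theta u)\,du=\Phi(\theta).
\]
Here we used dominated convergence: $\psi_k(\theta k^2/m^2)\le\Phi'(\theta u)$ for $(k-1)^2<m^2u\le k^2$. The same limit holds with $T_{m-1}$ in place of $T_m$. By Lemma \ref{sand}, $\EE e^{-\theta N_n/(c_gb_n)}\to e^{-\Phi(\theta)}$ for every $\theta>0$ and every pattern $g$.\qed

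\section{Gamma laws--Proof of Theorem \ref{gam}}\label{sgam}

\subsection{A consequence of the nonnegative drift}

For large $x$ and $y>x+L$, the walk stopped at $\tau_x\wedge\sigma_y$ is a submartingale. Optional stopping gives
\[
\PP_{x+1}(\sigma_y<\tau_x)\ge\frac1{y-x+L},\qquad\PP_{y-1}(\tau_x<\sigma_y)\le\frac{L+1}{y-x+L}.
\]
By \eqref{ratio}, and after enlarging the constant, $\delta_ye^{-t_y}\le C\delta_xe^{-t_x}$ for all $x<y$.

Let $\ell_0=\log^+(1/\delta_x)$ on $[t_x,t_{x+1})$, and $\ell_0=0$ on $[0,t_0)$. Put $\ell(t)=\sup_{s\le t}(\ell_0(s)+s)-t$. By the last inequality, $\ell_0\le\ell\le\ell_0+C$. By construction,
\begin{equation}\label{mono}
t\mapsto\ell(t)+t\quad\text{is nondecreasing.}
\end{equation}
Hence $\ell^+(t)\le\ell(t+2)+4$, and $\ell^-(t)\ge\ell(t-2)-4$ for $t\ge2$. Lemma \ref{sand} now gives, as $\lambda\to0$ and uniformly in $n$,
\begin{equation}\label{int}
-\log\EE e^{-\lambda N_n/c_g}=(1+o(1))\Lambda_\ell(t_n,\lambda)+o(1).
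\end{equation}

\begin{lemma}\label{eq}
For $0\le\alpha<\infty$, we have $\ell(t)/t\to\alpha$ if and only if $(\log n)/t_n\to\alpha$.
\end{lemma}

\begin{proof}
We have $n\asymp\int_0^{t_n}e^{\ell(t)}dt$ and $t_{n+1}-t_n\to0$. So the second condition means that
\begin{equation}\label{lg}
\log\int_0^Te^{\ell(t)}dt=\alpha T+o(T).
\end{equation}
The first condition clearly implies \eqref{lg}. Conversely, assume \eqref{lg}. By \eqref{mono}, $\int_T^{T+1}e^\ell\ge e^{\ell(T)-1}$, so $\limsup\ell(T)/T\le\alpha$. If $\alpha>0$ and $0<\ve<1$, then \eqref{lg} and \eqref{mono} give
\[
e^{\alpha T+o(T)}=\int_{(1-\ve)T}^Te^{\ell(t)}dt\le Te^{\ell(T)+\ve T}.
\]
Hence $\liminf\ell(T)/T\ge\alpha$.
\end{proof}

\subsection{Sufficiency}

Suppose that $\gamma\in(0,\infty]$ exists, and put $\alpha=1/\gamma$. By Lemmas \ref{scale} and \ref{eq}, $\ell(t)/t\to\alpha$. By bounded convergence,
\[
\Lambda_\ell(T,\theta/T)=\int_0^1\frac{\theta\,du}{1+\theta\ell(Tu)/T}\to\int_0^1\frac{\theta\,du}{1+\theta\alpha u}.
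\]
The limit is $\gamma\log(1+\theta/\gamma)$ if $\gamma<\infty$, and $\theta$ if $\gamma=\infty$. By \eqref{int}, $N_n/(c_gt_n)$ converges in distribution to $\Gamma_\gamma/\gamma$ in the first case and to $1$ in the second. Since $\EE N_n\sim c_gt_n$, and $t_n\sim\gamma\log n$ in the first case, these are the stated limits.

\subsection{Necessity}

Suppose that $b_n\to\infty$ and $N_n/(c_gb_n)\dto\zeta\not\equiv0$. Let $\Phi(\theta)=-\log\EE e^{-\theta\zeta}$. Then $\Phi(0+)=0$ and $\Phi'>0$. Take $n(r)$ as in \eqref{nr}, and put $f_n(u)=\ell(b_nu)/b_n$ and $T_n(r)=t_{n(r)}/b_n$. By \eqref{nr} and \eqref{int},
\begin{equation}\label{pre}
\int_0^{T_n(r)}\frac{\theta\,du}{1+\theta f_n(u)}\to\Phi(r\theta),\qquad r,\theta>0 .
\end{equation}
The functions $f_n(u)+u$ are nondecreasing. By Helly's theorem, every subsequence has a further subsequence along which $f_n\to f$ pointwise and $T_n(r)\to T(r)$ for all rational $r>0$, with limits in $[0,\infty]$. We claim that
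\begin{equation}\label{post}
\int_0^{T(r)}\frac{\theta\,du}{1+\theta f(u)}=\Phi(r\theta).
\end{equation}

On bounded intervals we can use bounded convergence, so only the tails need control. For $v\le T_n(r)$, monotonicity and \eqref{pre} with $\theta=1$ give
\[
C(r)\ge\int_0^v\frac{du}{1+f_n(v)+v-u}=\log\Big(1+\frac v{1+f_n(v)}\Big).
\]
So for each $\ve>0$ there is $v_0$, independent of $n$, such that $f_n(v)\ge1/\ve$ for $v_0\le v\le T_n(r)$. For such $v$,
\[
\frac\theta{1+\theta f_n(v)}\le\frac1{f_n(v)}\le\frac{2\ve}{1+\ve f_n(v)} .
\]
By \eqref{pre}, the integral over these $v$ has upper limit at most $2\Phi(r\ve)$, which tends to $0$ with $\ve$. This proves \eqref{post}.

The right side of \eqref{post} is strictly increasing in $r$. Hence every $T(r)$ is finite, and $f$ is finite at some point beyond it. By monotonicity, $f$ is then bounded on $[0,T(r)]$ and has a finite right limit $\beta_r=f(T(r)+)$. It follows from \eqref{post} that $T(r')\downarrow T(r)$ as $r'\downarrow r$ through the rationals. Therefore
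\begin{equation}\label{der}
\frac{\theta\Phi'(r\theta)}{\Phi'(r)}=\lim_{r'\downarrow r}\frac{\Phi(r'\theta)-\Phi(r\theta)}{\Phi(r')-\Phi(r)}=\frac{\theta(1+\beta_r)}{1+\theta\beta_r}.
\end{equation}
Taking $r=1$ gives $\Phi'(\theta)=a/(1+\beta\theta)$, with $a>0$ and $\beta\ge0$ determined by $\zeta$. Substituting this into \eqref{der} gives $\beta_r=\beta r$. Dividing \eqref{post} by $\theta$ and letting $\theta\to0$ gives $T(r)=ar$.

Put $\alpha=\beta/a$. We have shown that $f(u+)=\alpha u$ on a dense subset of $(0,\infty)$. Since $f(u)+u$ is nondecreasing, $f(1)=\alpha$. This value does not depend on the subsequence, so $\ell(b_n)/b_n\to\alpha$. As $b_n\to\infty$ and $b_{n+1}/b_n\to1$, \eqref{mono} yields $\ell(t)/t\to\alpha$. By Lemmas \ref{eq} and \ref{scale}, $\gamma=1/\alpha$ exists in $(0,\infty]$. Theorem \ref{gam} is proved.\qed

\subsection{Proof of Corollary \ref{lam}}

We use the usual power Lyapunov functions, as in \cite{lmw}. For $\beta>0$ and $x\to\infty$, Taylor's formula gives
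\[
\EE_xX_1^{-\beta}-x^{-\beta}=\tfrac12\beta\mu_2\,x^{-\beta-2}(\beta-\gamma+o(1)).
\]
Let $0<\beta<\gamma<\beta'$ and take $x_0$ large. Stopped at $\tau_{x_0}$, the process $X^{-\beta}$ is a bounded supermartingale and $X^{-\beta'}$ is a bounded submartingale. Hence, for $n>x_0$,
\[
\Big(\frac{x_0-L}n\Big)^{\beta'}\le\PP_n(\tau_{x_0}<\infty)\le\Big(\frac{x_0}n\Big)^\beta .
\]
Also $\kappa^{x_0}\PP_n(\tau_{x_0}<\infty)\le h(n)\le\PP_n(\tau_{x_0}<\infty)$. So $h(n)=n^{-\gamma+o(1)}$, and Theorem \ref{gam} applies to every pattern. A convex combination of patterns is a pattern, and $N_n(g)$ and $c_g$ are linear in $g$. The joint Laplace transforms therefore converge, which proves the corollary.\qed

\begin{thebibliography}{99}
\bibitem{bms} O. E. Barndorff-Nielsen, M. Maejima and K. Sato. Some classes of multivariate infinitely divisible distributions admitting stochastic integral representations. \emph{Bernoulli} 12 (2006), 1--33.
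\bibitem{bgs} I. Benjamini, O. Gurel-Gurevich and O. Schramm. Cutpoints and resistance of random walk paths. \emph{Ann. Probab.} 39 (2011), 1122--1136.
\bibitem{bg} E. Bolthausen and I. Goldsheid. Recurrence and transience of random walks in random environments on a strip. \emph{Comm. Math. Phys.} 214 (2000), 429--447.
\bibitem{bon} L. Bondesson. \emph{Generalized Gamma Convolutions and Related Classes of Distributions and Densities}. Lecture Notes in Statistics 76, Springer, 1992.
\bibitem{cfr} E. Cs\'aki, A. F\"oldes and P. R\'ev\'esz. On the number of cutpoints of the transient nearest neighbor random walk on the line. \emph{J. Theoret. Probab.} 23 (2010), 624--638.
\bibitem{hh} N. Halberstam and T. Hutchcroft. Most transient random walks have infinitely many cut times. arXiv:2203.01540.
\bibitem{jlp} N. James, R. Lyons and Y. Peres. A transient Markov chain with finitely many cutpoints. \emph{IMS Collect.} 2 (2008), 24--29.
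\bibitem{jp} N. James and Y. Peres. Cutpoints and exchangeable events for random walks. \emph{Theory Probab. Appl.} 41 (1997), 666--677.
\bibitem{lam} J. Lamperti. Criteria for the recurrence or transience of stochastic process. I. \emph{J. Math. Anal. Appl.} 1 (1960), 314--330.
\bibitem{lmw} C. H. Lo, M. V. Menshikov and A. R. Wade. Cutpoints of non-homogeneous random walks. \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 19 (2022), 493--510.
\bibitem{mv} H. L. Montgomery and R. C. Vaughan. Hilbert's inequality. \emph{J. London Math. Soc.} (2) 8 (1974), 73--82.
\bibitem{ssv} R. L. Schilling, R. Song and Z. Vondra\v cek. \emph{Bernstein Functions: Theory and Applications}, 2nd ed. De Gruyter, 2012.
\bibitem{wt} H.-M. Wang and L. Tang. Cutpoints of (1,2) and (2,1) random walks on the lattice of positive half line. arXiv:2206.09402.
\bibitem{ww} H.-M. Wang and L. Wang. Local time, upcrossing time and weak cutpoints of a spatially inhomogeneous random walk on the line. arXiv:2306.14376.
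\bibitem{wz} H.-M. Wang and S. Zhang. Beyond Poisson approximation: sums of Markovian Bernoulli variables with applications to Brownian motions and branching processes. arXiv:2504.19404.
\end{thebibliography}

\end{document}
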